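# A short proof of the resonance asymptotics for one-dimensional Stark operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korotyaev determined the resonance-free sectors, the high-energy resonances and the resonance counting function of the Stark operator with a compactly supported potential. We give a short proof of all three results. One sup-norm estimate gives a formula for the scattering matrix that is valid in the whole closed upper half-plane. Taking a logarithm and applying Rouché's theorem then locates its zeros. The proof needs only an integrable potential, reaches the endpoint error exponent, and corrects some constants in the original statement.

## 1. The theorem

Let $V\in L^1(\mathbb R)$ be real and supported in $[0,\gamma]$. On $L^2(\mathbb R)$ consider
$$H_0=-\frac{d^2}{dx^2}+x,\qquad H=H_0+V,\qquad W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}.$$
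The Airy transform $g\mapsto\int g(\lambda)\operatorname{Ai}(\cdot-\lambda)\,d\lambda$ is unitary and diagonalizes $H_0$ [AH]. In this representation $W_+^*W_-$ is multiplication by a function $S(\lambda)$. As in [K2], the *resonances* are the zeros of the continuation of $S$ to $\operatorname{Im}\lambda>0$.

Powers and logarithms of numbers in the closed upper half-plane are taken with argument in $[0,\pi]$. Put
$$k=\lambda^{1/2},\qquad z=\tfrac43k^3,\qquad \xi=\frac{e^{-iz}}{2k},\qquad \widehat V(k)=\int_0^\gamma e^{2ikx}V(x)\,dx .$$

**Condition C.** There are $p\in(0,1)$, $\nu>p$ and $C_p\neq0$ such that
$$\widehat V(k)=C_p(-2ik)^{-p}+O(|k|^{-\nu})$$
uniformly as $|k|\to\infty$ with $\operatorname{Im}k\ge0$. Here $(-2ik)^p=e^{-i\pi p/2}(2k)^p$.

Taking $k$ imaginary shows that $C_p$ is real. Let $\kappa=1$ if $C_p>0$ and $\kappa=0$ if $C_p<0$. Set
$$b=\frac{p+1}3,\qquad s=\min\{\nu,1\}-p,$$
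$$z_*^+=\frac\pi2(p+2)+i\log\frac{6^b}{C_p},\qquad z_*^-=z_*^+-\pi b,\qquad \rho_r=\pi(2r-1)+\operatorname{Re}z_*^+-\frac{\pi b}2 .$$

**Theorem.**

**(A)** *As $|\lambda|\to\infty$,*
$$S(\lambda)=1+O(|\xi|)\qquad\text{for }\ \tfrac{2\pi}3\le\arg\lambda\le\pi .$$
*Under Condition C, for each $\varepsilon>0$,*
$$S(\lambda)=\xi\,\frac{C_p+O(|k|^{-s})}{(-2ik)^{p}}\qquad\text{for }\ \varepsilon\le\arg\lambda\le\tfrac{2\pi}3-\varepsilon .$$
*In each case the sector contains no resonances of large modulus.*

**(B)** *Assume Condition C, and let $r$ be any sufficiently large integer. The resonances with $\frac43|\lambda|^{3/2}\ge\rho_r$ are all simple. They form two sequences, $\lambda_n^+$ $(n\ge r)$ and $\lambda_n^-$ $(n\ge r+\kappa)$, each of strictly increasing modulus, and*
$$\lambda_n^\pm=\Big(\pm\frac{3\pi n}2\Big)^{2/3}\Big(1\pm\frac{ib\log(2\pi n)+z_*^\pm}{3\pi n}+O\big(n^{-1-s/3}\big)\Big).\tag{1}$$

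**(C)** *Under Condition C, the number of resonances with $|\lambda|\le R$, counted with multiplicity, is $\frac4{3\pi}R^{3/2}+O(1)$.*

### Previous work

Korotyaev proved upper and lower bounds on the number of resonances in [K1]. Parts (A), (B) and (C) correspond to Theorem 1.1, Theorem 1.2 and Corollary 1.3 of his paper [K2]. There $V\in L^2$ and $\frac12<p<1$, the exponent in (1) is any $s<\min\{\nu,1\}-p$, and the remainder in (C) is $o(R^{3/2})$. I know of no other proof. Froese and Herbst [FH] study a different regime, that of bounded energy and vanishing field.

The proof in [K2] rests on a trace-norm limiting absorption estimate imported from [K1]. That estimate is obtained from Hölder bounds on the spectral density and a vector-valued Privalov lemma. The continuation of $S$ is described through Fredholm determinants. The two strings of resonances are then treated separately, and each is reduced to a further lemma on a model equation and its perturbations.

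### What is new

The proof in §§3–4 uses no result of [K1] or [K2].

* The operator theory is replaced by one pointwise bound on a product of Airy functions.
* One formula for $S$ covers all directions, and one argument gives both strings.
* No model-equation lemma is needed. A logarithm locates every large zero, and Rouché's theorem gives existence and simplicity.

The weaker hypotheses and sharper remainders take no extra work.

The leading Born term and the variable $z$ are as in [K2]. The other tools are classical: the Lippmann–Schwinger equation, Rouché's theorem, and the Airy form of the Green function. The last is used for Stark resonances in [HM] and [FH].

### Corrections to the printed statement

The statement above differs from the arXiv version of [K2] in two details, both forced by the proof below. We have also made explicit the assumption $C_p\ne0$, which the definition of $z_*^+$ requires.

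1. The constant $z_*^+$ is printed there with $3^b$ instead of $6^b$. This comes from the substitution $2k=(3z)^{1/3}$, whereas $z=\frac43k^3$ gives $2k=(6z)^{1/3}$. The discrepancy exceeds the error term in (1).
2. The excluded disc is printed as $|\lambda|^{3/2}<\rho_r$, with both sequences starting at $n=r$. Without the factor $\frac43$ they would start near $n=4r/3$. With that factor, the second sequence starts at $r+\kappa$.

## 2. The starting point

We use the following solutions of $y''=(x-\lambda)y$:
$$a=\operatorname{Ai}(x-\lambda),\qquad w_\pm=\pi(\operatorname{Bi}\pm i\operatorname{Ai})(x-\lambda)=2\pi e^{\pm i\pi/6}\operatorname{Ai}\big(e^{\mp i\pi/3}(\lambda-x)\big).$$
They satisfy $w_+-w_-=2\pi i\,a$ and $aw_+'-a'w_+=1$; see [DLMF, 9.2.7, 9.2.11]. The only asymptotic input is [DLMF, 9.7.5]: with principal branches,
$$\operatorname{Ai}(\zeta)=\frac{e^{-\frac23\zeta^{3/2}}}{2\sqrt\pi\,\zeta^{1/4}}\big(1+O(|\zeta|^{-3/2})\big),\qquad|\arg\zeta|\le\tfrac{5\pi}6 .\tag{2}$$

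Let $f$ be the solution of $-f''+(x+V)f=\lambda f$ that equals $a$ for $x\ge\gamma$. For $x\le0$ write
$$f=D(\lambda)\,a+E(\lambda)\,w_+ .$$
The coefficients $D$ and $E$ are entire, since solutions of a linear initial value problem depend analytically on its parameters. The scattering matrix is the reflection coefficient
$$S=1+2\pi i\,E/D .\tag{3}$$
In other words, on the left $f$ is proportional to $w_--Sw_+$, an incoming wave plus its reflection.

Formula (3) is the ODE form of the standard stationary representation of $S$, from which [K2] also starts (see, e.g., [L]). For completeness, the Appendix derives it from the wave operators. It shows that $S$ is meromorphic in $\mathbb C$, so each bounded set contains only finitely many resonances.

## 3. One formula for $S$

Let $\chi=1$ if $0\le\arg\lambda\le\pi/3$, and $\chi=0$ if $\pi/3<\arg\lambda\le\pi$.

**Proposition.** *As $|\lambda|\to\infty$, uniformly in $0\le\arg\lambda\le\pi$,*
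$$S(\lambda)=1+\xi\,\big(\widehat V(k)+O(|k|^{-1})\big)+\chi\,O(|k|^{-1}).\tag{4}$$

*Proof.* **Step 1: the free solutions on $[0,\gamma]$.** Let $0\le x\le\gamma$, and write $[1]$ for any factor $1+O(|k|^{-1})$. Put
$$\mu=\lambda-x,\qquad\theta=\frac z2-kx+\frac\pi4 .$$
Then $\mu^{-1/4}=k^{-1/2}[1]$ and $\frac23\mu^{3/2}+\frac\pi4=\theta+O(|k|^{-1})$. Applying (2) with $\zeta=e^{-i\pi/3}\mu$, $e^{i\pi/3}\mu$ and $e^{-i\pi}\mu$ gives, respectively,
$$\begin{aligned}
w_+&=\sqrt{\pi/k}\;e^{i\theta}[1]&&\text{always},\\
w_-&=\sqrt{\pi/k}\;e^{-i\theta}[1]&&\text{if }\chi=1,\\
-2\pi i\,a&=\sqrt{\pi/k}\;e^{-i\theta}[1]&&\text{if }\chi=0 .
\end{aligned}$$
In each line $|\arg\zeta|\le\frac{2\pi}3+o(1)$, so (2) applies.

If $\chi=1$, then $\operatorname{Im}\mu^{3/2}\ge0$, so $e^{i\theta}=O(1)$. Since $-2\pi i\,a=w_--w_+$, for both values of $\chi$ we have
$$-2\pi i\,a=\sqrt{\pi/k}\,\big(e^{-i\theta}[1]-\chi e^{i\theta}[1]\big),\qquad\chi e^{i\theta}=O(1).$$
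In particular $|a|\le C|k|^{-1/2}|e^{-i\theta}|$. Using $\operatorname{Im}k\ge0$ and $e^{-2i\theta}=-2ik\,\xi\,e^{2ikx}$, we obtain
$$|a(x)w_+(y)|\le\frac C{|k|}\,\big|e^{ik(x-y)}\big|\le\frac C{|k|}\qquad(0\le y\le x\le\gamma),\tag{5}$$
$$|a(x)|^2\le C|\xi|,\qquad-2\pi i\,a(x)^2=\xi\big(e^{2ikx}+O(|k|^{-1})\big)+\chi\,O(|k|^{-1}).\tag{6}$$

**Step 2: the perturbation.** Define
$$(Ku)(x)=a(x)\int_{-\infty}^xw_+Vu\,dy+w_+(x)\int_x^\infty aVu\,dy .$$
The Wronskian identity gives $(Ku)''=(x-\lambda)Ku-Vu$. Hence $f+Kf$ solves the free equation $y''=(x-\lambda)y$ on $\mathbb R$. It is a multiple of $a$ for $x\ge\gamma$, and therefore everywhere. For $x\le0$ it equals $Da+\big(E+\int aVf\big)w_+$. Thus
$$f+Kf=Da,\qquad E=-\int aVf\,dx.\tag{7}$$

Let $\|\cdot\|$ be the supremum norm on $[0,\gamma]$. By (5), $\|K\|\le C\|V\|_{L^1}/|k|\le\frac12$ for large $|\lambda|$. Since $\|f\|\neq0$, (7) forces $D\ne0$. The function $\psi=f/D$ satisfies $\psi=a-K\psi$, so
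$$\|\psi\|\le2\|a\|,\qquad\|\psi-a\|\le C\|a\|/|k| .$$
By (3) and (7),
$$S=1-2\pi i\int aV\psi\,dx=1-2\pi i\int Va^2\,dx+O\big(\|a\|^2/|k|\big).$$
Inserting (6) gives (4). ∎

## 4. Proof of the Theorem

### Part (A)

We have $|\xi|=e^{\operatorname{Im}z}/(2|k|)$ and $\operatorname{Im}z=\frac43|k|^3\sin(\frac32\arg\lambda)$.

In the first sector $\chi=0$ and $\operatorname{Im}z\le0$. Since $|\widehat V|\le\|V\|_{L^1}$, (4) gives $S=1+O(|\xi|)\to1$.

In the second sector $\operatorname{Im}z\ge c_\varepsilon|k|^3$, so $1/\xi=O(|k|^{-1})$. Then (4) gives
$$S=\xi\big(\widehat V(k)+O(|k|^{-1})\big)=\xi\,(-2ik)^{-p}\big(C_p+O(|k|^{-s})\big),$$
which is nonzero for large $|\lambda|$.

### Parts (B) and (C)

By (A), all large resonances lie in the sector $0<\arg\lambda<2\pi/3$. The map $\lambda\mapsto z$ takes this sector conformally onto $\operatorname{Im}z>0$, so we write $\mathcal S(z)=S(\lambda)$. Since $2k=(6z)^{1/3}$,
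$$\xi\,C_p(-2ik)^{-p}=C_pe^{i\pi p/2}e^{-iz}(6z)^{-b}=-F(z),\qquad\text{where }\ F(z)=e^{-i(z-z_*^+)}z^{-b}.$$
Put $\beta=s/3\in(0,\frac13)$. Then (4) and Condition C give
$$\mathcal S(z)=1-F(z)+O\big(|z|^{-\beta}(1+|F(z)|)\big),\qquad\operatorname{Im}z>0.\tag{8}$$
For $m\in\mathbb Z\setminus\{0\}$ let $c_m=2\pi m+ib\log(2\pi m)+z_*^+$. By our convention for the logarithm,
$$c_{\pm n}=\pm2\pi n+ib\log(2\pi n)+z_*^\pm\qquad(n\ge1).$$

**Every large zero is close to some $c_m$.** At a large zero $z$ of $\mathcal S$, (8) shows first that $F(z)$ is bounded, and then that $F(z)=1+O(|z|^{-\beta})$. Taking logarithms, we find an integer $m$ with
$$z=2\pi m+ib\log z+z_*^++O(|z|^{-\beta}).$$
Hence $|z|\sim2\pi|m|$ and $z=2\pi m+O(\log|m|)$. Since $\operatorname{Im}z>0$, it follows that $\log z=\log(2\pi m)+O(|m|^{-1}\log|m|)$. Therefore
$$z=c_m+O(|m|^{-\beta}).\tag{9}$$

**There is exactly one zero near each $c_m$.** As $|m|\to\infty$ we have $\operatorname{Im}c_m\to+\infty$. So for large $|m|$ the discs $|z-c_m|\le1$ are disjoint and lie in the upper half-plane. Uniformly for $|\eta|\le1$,
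$$F(c_m+\eta)=e^{-i\eta}\,\frac{(2\pi m)^b}{(c_m+\eta)^b}\longrightarrow e^{-i\eta},$$
and so $\mathcal S(c_m+\eta)\to1-e^{-i\eta}$ by (8). The limit has just one zero in $|\eta|\le1$, a simple one at $\eta=0$. By Rouché's theorem, for large $|m|$ the disc $|z-c_m|<1$ contains exactly one zero $z_m$ of $\mathcal S$, counted with multiplicity.

**Conclusion.** Apart from finitely many, the resonances are therefore exactly the points $\lambda_n^\pm=(\frac34z_{\pm n})^{2/3}$, and these are simple. By (9),
$$\lambda_n^\pm=\Big(\pm\frac{3\pi n}2\Big)^{2/3}\Big(1\pm\frac{ib\log(2\pi n)+z_*^\pm+O(n^{-\beta})}{2\pi n}\Big)^{2/3}.$$
The binomial expansion gives (1), because its quadratic remainder is $O(n^{-2}\log^2n)$.

Formula (9) also gives
$$\tfrac43|\lambda_n^\pm|^{3/2}=|z_{\pm n}|=2\pi n\pm\operatorname{Re}z_*^\pm+o(1).$$
So the moduli in each sequence are eventually strictly increasing. Each sequence has $\frac2{3\pi}R^{3/2}+O(1)$ terms in $|\lambda|\le R$, which proves (C).

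Finally, $\operatorname{Re}z_*^+=\frac{\pi p}2+\pi\kappa$, so
$$|z_n|-\rho_r=2\pi(n-r)+\tfrac\pi2(2+b)+o(1),$$
$$|z_{-n}|-\rho_r=2\pi(n-r-\kappa)+\tfrac\pi2(3-p)+o(1),$$
where the $o(1)$ terms depend only on $n$. Both $\frac\pi2(2+b)$ and $\frac\pi2(3-p)$ lie in $(0,2\pi)$. For large $r$, the resonances with $\frac43|\lambda|^{3/2}\ge\rho_r$ are thus precisely the $\lambda_n^+$ with $n\ge r$ and the $\lambda_n^-$ with $n\ge r+\kappa$. This proves (B). ∎

## Appendix. The standard formula (3)

This is the usual wave-packet argument, and it involves only bounded real energies. We take $H$ on its maximal domain. It is self-adjoint by Weyl's limit-point criterion, because $\operatorname{Bi}$ is square integrable near neither end of the line. For $V\in L^2$ it is the operator of [K2].

Let $\lambda$ be real. Then $f$ is real and nonzero, while $w_+$ and $w_-=\overline{w_+}$ are linearly independent. So on $x\le0$ the function $f$ is a multiple of neither $w_+$ nor $w_-$. This means that $D\ne0$ and $D+2\pi iE\ne0$. Put
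$$\tau=E/D,\qquad\sigma=1+2\pi i\tau,\qquad\psi=f/D,\qquad u_+=\psi-a,\qquad u_-=\psi-\sigma a .$$
These are smooth in $\lambda\in\mathbb R$, and $\sigma\neq0$. For $x\le0$ we have $u_\pm=\tau w_\pm$. For $x\ge\gamma$ both $u_\pm$ are multiples of $a$.

Fix a compact interval $I$. For $g\in C_c^\infty(I)$ write
$$\langle u\rangle_t(x)=\int e^{-it\lambda}g(\lambda)u(x,\lambda)\,d\lambda .$$
We claim that
$$\|\langle u_\pm\rangle_t\|_{L^2}\le C_I\sup|g|,\qquad\|\langle u_\pm\rangle_t\|_{L^2}\to0\quad\text{as }t\to\mp\infty .\tag{10}$$

By (2), uniformly for $\lambda\in I$ and $x\le-1$,
$$u_\pm=\sqrt\pi\,|x|^{-1/4}e^{\pm i(\frac23|x|^{3/2}+\frac\pi4)}\,\tau(\lambda)\,e^{\pm i\lambda\sqrt{|x|}}+O(|x|^{-3/4}).$$
Also $u_\pm$ decays faster than exponentially as $x\to+\infty$, uniformly for $\lambda\in I$. So $u_\pm$ is the displayed leading term, restricted to $x\le-1$, plus a remainder dominated by a fixed function in $L^2(\mathbb R)$.

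The contribution of the remainder satisfies (10), by the Riemann–Lebesgue lemma and dominated convergence. After the substitution $y=\sqrt{|x|}$, the contribution of the leading term has squared norm
$$2\pi\int_1^\infty|h(t\mp y)|^2\,dy,\qquad h(v)=\int e^{-iv\lambda}g(\lambda)\tau(\lambda)\,d\lambda .$$
By Plancherel's theorem this contribution satisfies (10) as well, which proves the claim.

Since $\psi=a+u_+$, we get $\|\langle\psi\rangle_t\|_{L^2}\le C_I\sup|g|$. Applying this bound to difference quotients shows that $t\mapsto\langle\psi\rangle_t$ is $C^1$ in $L^2$. The differential equation for $\psi$ then shows that $\langle\psi\rangle_t$ lies in the domain of $H$ and that $i\partial_t\langle\psi\rangle_t=H\langle\psi\rangle_t$. Thus
$$\langle\psi\rangle_t=e^{-itH}\langle\psi\rangle_0,\qquad\text{while}\qquad\langle a\rangle_t=e^{-itH_0}\langle a\rangle_0,\qquad\langle\sigma a\rangle_t=e^{-itH_0}\langle\sigma a\rangle_0 .$$
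Now (10) says that
$$W_-\langle a\rangle_0=\langle\psi\rangle_0=W_+\langle\sigma a\rangle_0 .$$
As $I$ and $g$ vary, the vectors $\langle a\rangle_0$ and $\langle\sigma a\rangle_0$ each range over a dense set. Hence $W_\pm$ exist, and $W_+^*W_-$ is multiplication by $\sigma$ in the Airy representation. This is (3). ∎
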